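\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Sp}{|\mathbb S^{n-1}|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bfe}{\mathbf e}

\title{\bf Interior and Boundary Blow-up for an Almost Critical Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

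\begin{document}
\maketitle

\noindent{\bf Abstract:} We describe the blow-up, as $\e\to0$, of positive solutions with bounded energy of $-\Delta u+Vu=u^{\frac{n+2}{n-2}-\e}$ in a smooth bounded domain of $\R^n$, $n\ge4$, under Dirichlet conditions. Nothing is assumed about the weak limit or about the distance of the bubbles to the boundary. We find the rate and the location of every bubble, show that the weak limit vanishes when $n=4,5$, and determine the shape of interior and boundary clusters. For a positive potential, we decide which multiplicities occur at non-degenerate points. Without an energy bound, we prove a sharp upper bound for $\|u\|_\infty$ and show by an example that the conclusions on rate and location fail.

\medskip
\noindent{\bf MSC 2020}: 35B44, 35B33, 35J20, 35J25.

\section{Introduction and Main Results}

This paper concerns the limit $\e\to0^+$ in the problem
\[
(\mathcal P_{\e,V}):\qquad -\Delta u+Vu=u^{p-\e},\quad u>0\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om .
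\]
Here $\Om\subset\R^n$ is a smooth bounded domain with outward normal $\nu$, $n\ge4$, $p=\frac{n+2}{n-2}$ and $V\in C^1(\ov\Om)$. The associated functional on $H^1_0(\Om)$ is
\[
I_{\e,V}(u)=\frac12\int_\Om(|\n u|^2+Vu^2)-\frac1{p+1-\e}\int_\Om|u|^{p+1-\e}.
\]

When $V\equiv0$, concentration points stay away from each other and from the boundary, and the Green function determines their positions \cite{Han,BLR}. K\"onig and Laurain \cite{KL} obtained such a picture, with no energy bound, for the critical exponent and a small negative potential. A recent classification of one-bubble blow-up in the Brezis--Nirenberg problem is given in \cite{HLWW}; for dimension three see \cite{FKK}. A fixed positive potential acts differently. It selects the concentration points itself, as on closed manifolds \cite{MPV}, and it allows several bubbles to collapse to one point \cite{Clus}.

Write $d(x)=\operatorname{dist}(x,\pa\Om)$ and
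\[
\delta_{a,\la}(x)=c_0\Big(\frac{\la}{1+\la^2|x-a|^2}\Big)^{\frac{n-2}2},\qquad c_0=(n(n-2))^{\frac{n-2}4},\qquad U=\delta_{0,1}.
\]
Let $(u_\e)$ be a sequence of solutions, bounded in $H^1_0(\Om)$, with $\|u_\e\|_\infty\to\infty$. As we check in Section 4, Struwe's theorem \cite{S} applies. Along a subsequence,
\begin{equation}\label{dec}
\begin{gathered}
u_\e=\om+\sum_{i=1}^N\delta_{a_i,\la_i}+o(1)\ \text{ in }H^1(\Om),\qquad \la_id(a_i)\to\infty,\\
\frac{\la_i}{\la_j}+\frac{\la_j}{\la_i}+\la_i\la_j|a_i-a_j|^2\to\infty\quad(i\ne j),
\end{gathered}
\end{equation}
where $N\ge1$, the weak limit $\om$ is zero or solves $(\mathcal P_{0,V})$, and each $a_i$ converges in $\ov\Om$. We call the limits \emph{blow-up points}.

The closest earlier result is due to Ben Ayed and El Mehdi \cite{BE}. They assume that $0<V\in C^3$, that all the $a_i$ stay in a compact subset of $\Om$, and that $\om=0$ or $n\ge7$. They prove that blow-up points are critical points of $V$, compute the rates $\la_i$, and describe the clusters. They also predict that boundary clusters exist, that interior blow-up with $\om\ne0$ is impossible for $n\le5$, and that there is no blow-up when $V<0$.

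Our purpose is to remove their assumptions on the points and on the weak limit, and to find out what survives without the energy bound. Put
\[
c_1=\frac{(n-2)^2}{4n}\int_{\R^n}U^{p+1},\quad m(\la)=\la^{\frac{2-n}2}\int_{\R^n}U^p,\quad
\La(\la)=\begin{cases}\la^{-2}\int_{\R^n}U^2,&n\ge5,\\ c_0^2|\mathbb S^3|\la^{-2}\ln\la,&n=4,\end{cases}
\]
and $\tau(\la)=m(\la)^2/\La(\la)$. The effective potential is
\[
W=V\ \text{ if }n\ne6,\qquad W=V-2\om\ \text{ if }n=6,
\]
and its critical set relative to $\ov\Om$ is
\[
\cK(W)=\{z\in\Om:\n W(z)=0\}\cup\{z\in\pa\Om:\n W(z)=-\beta\nu(z)\text{ for some }\beta\ge0\}.
\]

\begin{thm}\label{t1}
Let $n\ge4$ and $V\in C^1(\ov\Om)$. If $n\le5$, assume that $V$ has no zero in $\cK(V)$, as is the case when $V>0$. Let $(u_\e)$ be a sequence of solutions of $(\mathcal P_{\e,V})$, bounded in $H^1_0(\Om)$, with $\|u_\e\|_\infty\to\infty$. Then, in \eqref{dec}:
\begin{enumerate}
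\item[(a)] $\om=0$ if $n\in\{4,5\}$;
\item[(b)] for every $i$, the point $z=\lim a_i$ belongs to $\cK(W)$, $W(z)\ge0$, and
\[
\frac{c_1\e}{\La(\la_i)}\longrightarrow W(z).
\]
\end{enumerate}
\end{thm}

Now let $V\in C^2(\ov\Om)$ and $z\in\cK(W)$. If $z\in\Om$, let $A=D^2W(z)$ and $\gamma=n-2$. If $z\in\pa\Om$, let $A$ be the Hessian of $W|_{\pa\Om}$ on $T_z\pa\Om$, and let $\gamma=n$. We call $z$ \emph{non-degenerate} if $A$ is invertible and, in the boundary case, $\beta=-\pa_\nu W(z)>0$. Such a point is a local minimum of $W$ on $\ov\Om$ exactly when $A$ is positive definite. For distinct points $b_1,\dots,b_k$ of $\R^n$, respectively of $T_z\pa\Om$, set
\[
\cF_{z,k}(b)=\sum_{j}A(b_j,b_j)-\sum_{i\ne j}|b_i-b_j|^{-\gamma}.
\]
Finally, let $e_\e=|\ln\e|^{-1}$ if $n=4$, $e_\e=\sqrt\e\,|\ln\e|$ if $n=5$, and $e_\e=\sqrt\e$ if $n\ge6$, except that $e_\e=\e^{1/4}$ when $n=7$ and $\om\ne0$.

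\begin{thm}\label{t2}
In Theorem \ref{t1}, let $0<V\in C^2(\ov\Om)$. Let $z$ be a non-degenerate blow-up point with $W(z)>0$, and let $a_1,\dots,a_k$ be the points converging to $z$. Define $\la\to\infty$ by $W(z)\La(\la)=c_1\e$, and put $\tau=\tau(\la)$. There are points $z_\e\to z$, equal to $z$ unless $n=6$ and $\om\ne0$, such that the following holds along a subsequence.
\begin{enumerate}
\item[(a)] Let $z\in\Om$ and $\eta^n=2\tau/((n-2)\Sp)$. If $k=1$, then $|a_1-z_\e|=O(e_\e)$. If $k\ge2$, then $((a_j-z_\e)/\eta)_j$ converges to a critical point of $\cF_{z,k}$.
\item[(b)] Let $z\in\pa\Om$, let $\bar a_j$ be the point of $\pa\Om$ nearest to $a_j$, and define $t,\eta$ by
\[
(2t)^{n-1}=\frac{2\tau}{\beta\Sp},\qquad \eta^{n+2}=\frac{4\tau t^2}{\Sp}.
\]
Then $d(a_j)/t\to1$ for every $j$. If $k=1$, then $|\bar a_1-z_\e|=O(t)$. If $k\ge2$, then $((\bar a_j-z_\e)/\eta)_j$ converges to a critical point of $\cF_{z,k}$.
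\item[(c)] The points of the limit configuration lie in the negative eigenspace of $A$. In particular $k=1$ if $z$ is a local minimum of $W$ on $\ov\Om$.
\end{enumerate}
\end{thm}

Thus boundary bubbles form a single layer. Its distance $t$ to $\pa\Om$ has order $\e^{\frac{n-4}{2(n-1)}}$ if $n\ge5$ and $|\ln\e|^{-1/3}$ if $n=4$. The mutual distances have the larger order $t^{\frac{n+1}{n+2}}$. The next theorem shows that (c) is the only restriction on the multiplicities.

\begin{thm}\label{t3}
Let $n\ge4$ and $0<V\in C^2(\ov\Om)$. Let $z_1,\dots,z_l$ be distinct non-degenerate points of $\cK(V)$ and let $k_1,\dots,k_l\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all small $\e$ there are solutions of the form \eqref{dec} with $\om=0$, with $k_s$ bubbles converging to $z_s$ for each $s$, and with no other bubble.
\item[(ii)] $k_s=1$ whenever $z_s$ is a local minimum of $V$ on $\ov\Om$.
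\end{enumerate}
\end{thm}

For interior points, existence was proved in \cite{Clus} under the additional assumption that $\cF_{z_s,k_s}$ has a non-degenerate critical point. The last two theorems concern solutions of arbitrary energy.

\begin{thm}\label{t4}
Let $n\ge4$ and $V\in C^1(\ov\Om)$. Let $(u_\e)$ be any sequence of solutions with $\|u_\e\|_\infty=c_0\la_\e^{(n-2)/2}\to\infty$, and let $z\in\ov\Om$ be the limit of a sequence of maximum points. Then
\[
\limsup\frac{c_1\e}{\La(\la_\e)}\le V(z).
\]
In particular, if $V<0$ on $\ov\Om$, all solutions are uniformly bounded as $\e\to0$.
\end{thm}

\begin{thm}\label{t5}
Let $n\ge4$, let $\Om$ be the unit ball, and let $V=V(|x|)\in C^1(\ov\Om)$ be positive. Let $\rho\in(0,1)$ satisfy $-2V(\rho)<\rho V'(\rho)<0$. There is a sequence $\e_N\to0$ such that, for large $N$, $(\mathcal P_{\e_N,V})$ has a solution made of $N$ bubbles with a common rate $\la_N$, centred at the vertices of a regular polygon inscribed in a great circle of $\{|x|=\rho\}$. Moreover
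\[
\frac{c_1\e_N}{\La(\la_N)}\longrightarrow V(\rho)+\tfrac12\rho V'(\rho).
\]
\end{thm}

\begin{rem}
(1) The constant in Theorem \ref{t4} is attained by the solutions of Theorem \ref{t3}. Theorem \ref{t5} applies, for instance, to $V=2-|x|^2$ and every $\rho$. So both the location and the rate in Theorem \ref{t1}(b) fail without the energy bound.

(2) Our results confirm, for $n\ge4$, the three predictions of \cite{BE} recalled above. However, the boundary condition is $\pa_\nu W\le0$, opposite to the sign proposed there. It comes from the identity $\int_\Om u^2\n V=-\int_{\pa\Om}|\pa_\nu u|^2\nu$. Boundary concentration of a related kind was constructed in \cite{ACP} for a weighted equation.

(3) We do not treat $n=3$, the shape of clusters at degenerate points, or the existence of blowing-up solutions with $\om\ne0$.
\end{rem}

The proof of Theorem \ref{t1} compares two balancing conditions. A Pohozaev identity at the highest peak bounds each $\La(\la_i)$ from below. A Pohozaev identity on a fixed neighbourhood of $z$ computes their sum. The two match, and this forces all the rates at $z$ to agree.

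Several ingredients have a history. The analysis of a peak within its range of influence follows \cite{Li,D,KL}. Proposition \ref{pw} is a version, valid up to the boundary, of the pointwise theory of \cite{DHR}; we derive it from the 3G inequality and an $L^s$ splitting in the spirit of \cite{DS}. On closed manifolds, the vanishing of the weak limit in low dimensions and the special role of $n=6$ go back to Druet \cite{D}; see also \cite{RV}. Pohozaev identities were used in finite-dimensional reductions in \cite{PWY}, and the polygons of Theorem \ref{t5} are modelled on those built in $\R^n$ in \cite{CWY,WW}.

Section 2 collects the tools. Section 3 estimates the concentration rates and proves Theorem \ref{t4}. Theorems \ref{t1} and \ref{t2} are proved in Sections 4 and 5, and Theorems \ref{t3} and \ref{t5} in Section 6.

\section{Green's function and Pohozaev identities}

We write $q=p-\e$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants independent of $\e$. We pass to subsequences freely, so that the quantities we compare have limits in $[0,\infty]$. Let $\Gamma(x)=|x|^{2-n}/((n-2)\Sp)$.

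\subsection{Green's function}
Let $D$ be a smooth bounded domain and let $L$ be a coercive operator on $H^1_0(D)$ of the form $-\Delta$ plus a bounded potential. Denote by $G$ both its Green function and its inverse. In this subsection $d$ is the distance to $\pa D$. It is known \cite{Z,CFZ,CZ} that
\begin{equation}\label{G1}
G(x,y)\asymp|x-y|^{2-n}\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}
\end{equation}
and that the 3G inequality $G(x,y)G(y,\xi)\lesssim G(x,\xi)(|x-y|^{2-n}+|y-\xi|^{2-n})$ holds. Set $\|g\|_K=\sup_x\int_D|x-y|^{2-n}|g(y)|\,dy$. By Fubini's theorem,
\begin{equation}\label{G3}
G(|g|\Phi)\le C\|g\|_K\,\Phi\qquad\text{whenever }\Phi=Gf\text{ with }f\ge0 .
\end{equation}
Moreover, uniformly as $|x-y|\to0$,
\begin{equation}\label{G2}
G(x,y)=(1+o(1))\,\Gamma(x-y)\Big[1-\Big(1+\frac{4d(x)d(y)}{|x-y|^2}\Big)^{\frac{2-n}2}\Big].
\end{equation}
Indeed, dilate by $|x-y|^{-1}$. By \eqref{G1} and elliptic estimates in each variable, $G$ converges to the Green function of $\R^n$ or of a half-space. Off the diagonal the convergence holds up to the boundary, also for $\n_xG$, $\n_yG$ and $\n_x\n_yG$, and this gives \eqref{G2}.

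\begin{lem}\label{lP}
Let $\la d(a)\to\infty$. Let $f=\la^{\frac{n+2}2}\tilde f(\la(\cdot-a))$ vanish outside $B(a,d(a)/2)$, where $0\le\tilde f\lesssim(1+|y|)^{-n-1}$ and $\tilde f\to U^p$ locally uniformly. Then
\begin{equation}\label{P2}
Gf(x)=(1+o(1))\begin{cases}\delta_{a,\la}(x)&\text{if }|x-a|=o(d(a)),\\ m(\la)G(x,a)&\text{if }\la|x-a|\to\infty,\end{cases}
\end{equation}
and, uniformly in $D$,
\begin{equation}\label{P1}
Gf(x)\asymp\delta_{a,\la}(x)\min\Big\{1,\frac{d(a)d(x)}{|x-a|^2}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
If $\la|x-a|$ is bounded, use \eqref{G2} and dominated convergence. Otherwise choose $s=o(\min\{|x-a|,d(a)\})$ with $\la s\to\infty$. On $B(a,s)$ we have $G(x,\cdot)=(1+o(1))G(x,a)$, and $f$ has mass $(1+o(1))m(\la)$ there. The remaining mass is $o(m(\la))$. By \eqref{G1}, $G(x,y)\lesssim G(x,a)$ on the support of $f$ outside $B(x,|x-a|/4)$. If this last ball meets the support, then $|x-a|\le\frac23d(a)$, and the ball contributes $O(m(\la)G(x,a)/(\la|x-a|))$. This proves the second line of \eqref{P2}. The rest follows from \eqref{G1} and \eqref{G2}.
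\end{proof}

The lemma applies in particular to
\[
P_{a,\la}:=G\big(\delta_{a,\la}^p\one_{B(a,d(a)/2)}\big).
\]

\subsection{Pohozaev identities}
Let $H(x,s)$ be of class $C^1$, $g=\pa_sH$, and $Y_aw=(x-a)\cdot\n w+\frac{n-2}2w$. For a Lipschitz domain $\cA$ and $w\in C^2(\ov\cA)$, put
\[
\cT(\cA)=\int_\cA(\Delta w+g(x,w))\n w,\qquad \cD(\cA,a)=\int_\cA(\Delta w+g(x,w))Y_aw .
\]
Both vanish when $-\Delta w=g(x,w)$. Integration by parts gives
\begin{align}
\cT(\cA)&=\int_{\pa\cA}\Big(\pa_\nu w\,\n w+\big(H-\tfrac12|\n w|^2\big)\nu\Big)-\int_\cA\n_xH,\label{PT}\\
\cD(\cA,a)&=\int_{\pa\cA}\Big(\pa_\nu w\,Y_aw+\big(H-\tfrac12|\n w|^2\big)(x-a)\cdot\nu\Big)\notag\\
&\qquad-\int_\cA\Big(nH-\tfrac{n-2}2gw+(x-a)\cdot\n_xH\Big).\label{PD}
\end{align}
For $H=\frac{s^{q+1}}{q+1}-\frac12Vs^2$, the volume terms, with their signs, are
\begin{equation}\label{vol}
\frac12\int_\cA w^2\n V\qquad\text{and}\qquad\int_\cA\Big(V+\frac{(x-a)\cdot\n V}2\Big)w^2-\frac{(n-2)\e}{2(q+1)}\int_\cA w^{q+1}.
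\end{equation}
If $H=0$, $\cA$ is a ball centred at $a=0$, and $w=\Gamma+h_0$ with $h_0$ harmonic, the boundary integrals do not depend on the radius. Letting the radius tend to zero, we find that they equal
\begin{equation}\label{flux}
-\n h_0(0)\qquad\text{and}\qquad-\tfrac{n-2}2h_0(0).
\end{equation}

\section{An upper bound for the concentration rates}

In this section $u=u_\e$ is any sequence of solutions. Since $u>0$ and $(-\Delta+V)u>0$, the operator $-\Delta+V$ is coercive on $\Om$. Let $G$ be its Green function. We use two Liouville theorems for $-\Delta v=v^p$. Its positive solutions in $\R^n$ are the bubbles \cite{CGS}, and it has no positive classical solution in a half-space that vanishes on the boundary \cite{GS}.

Put $\la(x)=(u(x)/c_0)^{(q-1)/2}$. We call $a=a_\e$ a \emph{peak} if $\la=\la(a)$ satisfies $\la d(a)\to\infty$ and
\[
v(y):=\la^{-2/(q-1)}u(a+y/\la)\to U\quad\text{in }C^1_{loc}(\R^n).
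\]

\begin{lem}\label{ext}
If $s\lesssim1$ and $s\la(x)\to\infty$, there is a peak $a$ with $|a-x|=o(s)$ and $s\la(a)\to\infty$.
\end{lem}

\begin{proof}
Choose $s'=o(s)$ with $s'\la(x)\to\infty$, and let $x'$ maximize $(s'-|\cdot-x|)\la(\cdot)$ on $\ov\Om\cap\ov{B(x,s')}$. Then $\la(x')\ge\la(x)$, and $\la(\cdot)\le2\la(x')$ on a ball around $x'$ of radius much larger than $1/\la(x')$. The rescaled solutions converge to a positive solution in $\R^n$ or in a half-space, hence to a bubble. Let $a$ be the point corresponding to its centre.
\end{proof}

Given a peak $a$, we write $\la,d,m,\La,\delta$ for $\la(a),d(a),m(\la),\La(\la),\delta_{a,\la}$. We also set
\[
\hat u=\la^{\frac{n-2}2}v(\la(\cdot-a)),\qquad f=(-\Delta+V)\hat u=\la^{\frac{n+2}2}v^q(\la(\cdot-a)).
\]
These are constant multiples of $u$ and $u^q$. The Pohozaev identities hold for $\hat u$, with $f\hat u$ in place of $w^{q+1}$. For any peak $a'$, a change of variables gives
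\begin{equation}\label{mass}
\int_{B(a',1/\la(a'))}f\ge c(n)\,m\Big(\frac{\la}{\la(a')}\Big)^{\vartheta},\qquad \vartheta=n-\frac{2q}{q-1}\to\frac{n-2}2 .
\end{equation}

\begin{lem}\label{one}
Let $a\to z$ be a peak. Assume that $\la(\cdot)\lesssim\la$ on $B(a,2\rho)$, where $\rho\le d/4$ and $\rho\asymp d$. Let $r\le\rho$ be the largest radius such that $\hat u\le2\delta$ in $B(a,r)$. Write $\hat u=u_1+u_2$ with $u_1=G(f\one_{B(a,r/2)})$. Then
\begin{gather}
mr^{2-n}\asymp u_2(a)+md^{2-n},\label{o1}\\
(1+o(1))\Big(c_1\e+\tfrac{n-2}2m\,u_2(a)\Big)\le V(z)\int_{B(a,r/4)}\delta^2+o(\La)+C(n)m^2d^{2-n}.\label{o2}
\end{gather}
If $r\to0$, then $\hat u(a+r\,\cdot)/(mr^{2-n})\to\Gamma+h_0$ in $C^1_{loc}(B_{1/2}\setminus\{0\})$, with $h_0$ harmonic in $B_{1/2}$. If also $\La=o(m^2r^{1-n})$, then $\n h_0(0)=0$.
\end{lem}

\begin{proof}
We have $\la r\to\infty$, and Lemma \ref{lP} applies to $u_1$. In $B(a,r/2)$ we have $(-\Delta+V)u_2=0$ and $0<u_2\le2\delta$. By Harnack's inequality, $u_2\lesssim mr^{2-n}$ in $B(a,r/4)$. This gives one half of \eqref{o1}.

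Suppose that the other half fails. Then $r=o(d)$ and $u_2(a)=o(mr^{2-n})$, and there is $x\in\pa B(a,r)$ with $\hat u(x)=2\delta(x)$. By \eqref{G1}, the mass of $f$ in $B(a,2r)\setminus B(a,r/2)$ is $o(m)$. So, by \eqref{mass} and Lemma \ref{ext}, $r\la(\cdot)$ is bounded on $B(x,r/4)$. Harnack's inequality then gives $\hat u\lesssim mr^{2-n}$ on $B(x,r/8)$, and hence $f=o(mr^{-n})$ there. Outside this ball, $G(x,\cdot)\lesssim G(a,\cdot)$. Therefore $u_2(x)=o(mr^{2-n})$. Since $u_1(x)=(1+o(1))\delta(x)$, this contradicts the choice of $x$.

Now apply \eqref{PD} on $B=B(a,r/4)$. There $\hat u\le2\delta$, and $\hat u=(1+o(1))\delta$ where $|x-a|=o(r)$. So the volume term is $V(z)\int_B\delta^2+o(\La)-(c_1+o(1))\e$. If $r\not\to0$, the boundary term and $m\,u_2(a)$ are $O(m^2)=o(\La)$, and \eqref{o2} follows.

If $r\to0$, the stated convergence follows from \eqref{P2}, \eqref{G2} and elliptic estimates, with
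\[
h_0(0)=\lim\frac{u_2(a)-m(2d)^{2-n}/((n-2)\Sp)}{mr^{2-n}} .
\]
By \eqref{flux}, the boundary term is $-\frac{n-2}2m^2r^{2-n}(h_0(0)+o(1))$. Together with \eqref{o1}, this gives \eqref{o2}. In the same way \eqref{PT} gives $m^2r^{1-n}(\n h_0(0)+o(1))=O(\La)$.
\end{proof}

The last term of \eqref{o2} comes from the boundary and has the unfavourable sign. We now show that it is negligible at the highest peak.

\begin{pro}\label{high}
Let $\mathcal O=\Om$, or let $\mathcal O=\Om\cap B(z,\rho_0)$ and assume that $(u_\e)$ is locally bounded in $\ov{\mathcal O}\setminus\{z\}$. Let $a\to z$ be a maximum point of $u$ on $\ov{\mathcal O}$, with $u(a)\to\infty$. Then $a$ is a peak and, in the notation of Lemma \ref{one},
\begin{equation}\label{hi}
c_1\e+\tfrac{n-2}2m\,u_2(a)\le(V(z)+o(1))\La .
\end{equation}
\end{pro}

\begin{proof}
The Liouville theorems show that $a$ is a peak, and Lemma \ref{one} applies. It suffices to prove that $m^2d^{2-n}=o(\La)$. Indeed, \eqref{o1} and \eqref{o2} then give $r^{n-2}\gtrsim\tau(\la)$. Hence $\int_{B(a,r/4)}\delta^2=(1+o(1))\La$, also when $n=4$, and \eqref{hi} follows. So suppose that $d(a)^{n-2}\le C_*\tau(\la(a))$ for some constant $C_*$.

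\emph{Step 1: choice of another peak.} Let $\alpha\ge2$ be a large constant, fixed in Step 3. Let $a'$ maximize $\la(x)d(x)^{-\alpha}$ on the compact set $\{x\in\ov{\mathcal O}:\la(x)d(x)\ge1\}$, which contains $a$. Put $\la'=\la(a')$ and $d'=d(a')$. Since $\la'\le\la(a)$, we have $d'\le d(a)\to0$. Hence $\la'\to\infty$, and $a'\to z$ if $\mathcal O\ne\Om$. As $\tau$ is decreasing, $d'^{\,n-2}\le C_*\tau(\la')$. By construction,
\begin{equation}\label{sel}
\la(x)\le\la'\,(d(x)/d')^\alpha\qquad\text{if }x\in\mathcal O\text{ and }\la(x)d(x)\ge1 .
\end{equation}

Suppose that $\la'd'$ is bounded. By \eqref{sel} and Lemma \ref{ext}, $d'\la(\cdot)$ is bounded on $\Om\cap B(a',Rd')$ for each $R$. Rescaling by $d'$ then produces a positive solution in a half-space that vanishes on the boundary, which is impossible. Thus $\la'd'\to\infty$. Now \eqref{sel} gives $\la(\cdot)\lesssim\la'$ on $B(a',d'/2)$, and $\la(\cdot)\le(1+o(1))\la'$ on $B(a',R/\la')$ for each $R$. So $a'$ is a peak to which Lemma \ref{one} applies. From now on we work at $a'$ and drop the primes.

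\emph{Step 2: the limit at scale $d$.} We have $\La\le C_*m^2d^{2-n}$. So \eqref{o2} gives, for small $\e$,
\begin{equation}\label{back}
u_2(a)\le C_0\,md^{2-n},
\end{equation}
with $C_0$ independent of $\alpha$. By \eqref{o1}, $r\asymp d$. Since $d\to0$, we get $\n h_0(0)=0$.

Dilate by $1/d$ around the boundary point nearest to $a$, and rotate, so that $\Om$ tends to $\R^n_+$ and $a$ becomes $\bfe=(0,\dots,0,1)$. Let $\tilde u$ be $\hat u/(md^{2-n})$ in these coordinates. By the weak Harnack inequality, $\tilde u$ is bounded in $L^1_{loc}(\R^n_+)$. It converges there to a positive superharmonic function $h$, and
\begin{equation}\label{zero}
h-\Gamma(\cdot-\bfe)\ \text{ is harmonic near }\bfe\text{ and has zero gradient at }\bfe .
\end{equation}

Let $G_+$ be the Green function of $-\Delta$ in $\R^n_+$. Then
\[
\Sp\,\pa_{x_n}G_+(\bfe,y)=\frac{y_n-1}{|y-\bfe|^n}+\frac{y_n+1}{|y+\bfe|^n}.
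\]
Let $\cB$ be the closure of the set of $y\in\R^n_+$ where this is negative. At such a point $y_n<1$, and
\[
1-y_n\ge\frac{1-y_n}{1+y_n}>\Big(1-\frac{4y_n}{|y+\bfe|^2}\Big)^{n/2}\ge1-\frac{2ny_n}{|y+\bfe|^2},
\]
so $|y+\bfe|^2<2n$. Hence $\cB$ is compact. Also $\cB\setminus\{\bfe\}\subset\{y_n<1\}$, because the derivative is positive when $y_n=1$ and $y\ne\bfe$.

\emph{Step 3: no mass near $\cB\setminus\{\bfe\}$.} Suppose that $d\la(\cdot)$ is unbounded in every neighbourhood of some $y\in\cB\setminus\{\bfe\}$. Lemma \ref{ext} gives a peak $a''$, whose rescaled position tends to $y$, with $d\la(a'')\to\infty$. It lies outside $B(a,r)$, because $\hat u\le2\delta$ in that ball. Put $\theta=d(a'')/d$, so that $\theta\to y_n<1$. By \eqref{sel} and \eqref{mass}, this peak carries mass at least $c(n)m\theta^{-\alpha/2}$. Then \eqref{G1} and \eqref{back} yield
\[
C_0\ge c\,\theta^{1-\alpha/2}|y-\bfe|^{2-n},
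\]
with $c>0$ independent of $\alpha$. It follows first that $|y-\bfe|\ge c'$, and then, by compactness of $\cB$, that $y_n\le1-c''$. Both constants are positive and independent of $\alpha$. For $\alpha$ large the last display is therefore false. We fix such an $\alpha$.

So, near each point of $\cB\setminus\{\bfe\}$, $\tilde u$ solves a linear equation with bounded potential. By the interior and boundary Harnack inequalities it is bounded there, and consequently $d^2u^{q-1}\to0$ there. Thus $h$ is harmonic near these points and vanishes continuously on the nearby part of $\pa\R^n_+$.

\emph{Step 4: conclusion.} By the Riesz and Poisson representations \cite{AG},
\[
h=G_+(\cdot,\bfe)+\int G_+(\cdot,y)\,d\mu_1(y)+\int_{\pa\R^n_+}\pa_{y_n}G_+(\cdot,y)\,d\mu_2(y)+c\,x_n,
\]
where $c\ge0$ and $\mu_1,\mu_2\ge0$. By Step 3 and \eqref{zero}, both measures vanish near $\cB$. Hence the last three terms have nonnegative $x_n$-derivative at $\bfe$. The $x_n$-derivative of $G_+(\cdot,\bfe)-\Gamma(\cdot-\bfe)=-\Gamma(\cdot+\bfe)$ at $\bfe$ is positive. This contradicts \eqref{zero}.
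\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $\mathcal O=\Om$. By \eqref{hi}, $\e\lesssim\La(\la(a))$. Hence
\begin{equation}\label{epslog}
\|u_\e\|_\infty^\e\to1
\end{equation}
and $\la(a)/\la_\e\to1$. The theorem now follows from \eqref{hi}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By \eqref{epslog}, $|u^q-u^p|\le o(1)(u^p+u)$. So $(u_\e)$ is a nonnegative Palais--Smale sequence of $I_{0,V}$, and \cite{S,CGS} give \eqref{dec}. Let $\mathcal S$ be the set of blow-up points. Every peak carries a definite amount of energy. Hence $\mathcal S\ne\emptyset$ and, by Lemma \ref{ext} and elliptic estimates, $u\to\om$ in $C^2_{loc}(\ov\Om\setminus\mathcal S)$.

Write $\delta_i,d_i,m_i,\La_i$ for the quantities attached to $(a_i,\la_i)$. For $z\in\mathcal S$, put $I_z=\{i:a_i\to z\}$ and $k_z=\#I_z$. Fix a small $\rho_0>0$.

\subsection{A pointwise estimate}
We work in one of two settings.

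The \emph{global setting} is available when $\om=0$. There $D=\Om$, $\varphi=0$ and $I=\{1,\dots,N\}$.

The \emph{local setting} at $z\in\mathcal S$ is always available. There $I=I_z$, $D$ is a smooth domain with $\Om\cap B(z,\rho_0)\subset D\subset\Om\cap B(z,2\rho_0)$, and $\varphi=\varphi_\e$ is the minimal nonnegative solution of
\[
-\Delta\varphi+V\varphi=\varphi^q\ \text{ in }D,\qquad\varphi=u\ \text{ on }\pa D .
\]
To construct it, let $C_1=\|\om\|_\infty+1$. For $\rho_0$ small, $-\Delta-\|V\|_\infty-p(2C_1)^{p-1}$ is coercive on $D$, and there is a supersolution $C_1+C(4\rho_0^2-|x-z|^2)\le2C_1$. Monotone iteration from $0$ gives $0\le\varphi\le\min\{u,2C_1\}$. The boundary data vanish near $z$ if $z\in\pa\Om$, so they are bounded in $C^{2,1/2}$. By Schauder estimates and the coercivity just stated, $\varphi\to\om$ in $C^2(\ov D)$. No non-degeneracy of $\om$ is needed.

In both settings, $w=u-\varphi\ge0$ vanishes on $\pa D$ and solves $-\Delta w=\pa_sH(x,w)$, where
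\[
H(x,s)=\int_0^s\big((\varphi+\sigma)^q-\varphi^q\big)\,d\sigma-\tfrac12Vs^2 .
\]
Let $G$ now be the Green function of $L=-\Delta+V-p\om^{p-1}$ on $D$, and put $P_i=P_{a_i,\la_i}$ and $\Phi=\sum_{i\in I}P_i$.

\begin{pro}\label{pw}
We have $w=(1+o(1))\Phi$ uniformly in $D$.
\end{pro}

\begin{proof}
Put $\Psi=w+\Phi$. Write $L(w-\Phi)=R_1+R_2$, where
\[
R_1=(\varphi+w)^q-\varphi^q-p\om^{p-1}w-w^p,\qquad R_2=w^p-L\Phi .
\]
Given $\theta>0$, \eqref{epslog} shows that $|R_1|/w\le\theta w^{p-1}+C_\theta$ for small $\e$. Also $R_1/w\to0$ almost everywhere. Thus $R_1/w\to0$ in $L^{n/2}$. By \eqref{dec}, $R_2\to0$ in $L^{2n/(n+2)}$. By \eqref{P1}, $|R_2|\lesssim\Psi^p$, so that $|R_2|/\Psi\lesssim|R_2|^{(p-1)/p}$. Therefore $\chi=|R_1+R_2|/\Psi$ satisfies
\[
\|\chi\|_{n/2}\to0,\qquad\chi\lesssim1+\Psi^{p-1}.
\]

Let $T\psi=G(\chi\psi)$. Then $|w-\Phi|\le T\Psi$ and $\Psi\le2\Phi+T\Psi$. By the Hardy--Littlewood--Sobolev inequality, the norm of $T$ on $L^s$ tends to zero for each $s\in(\frac n{n-2},\infty)$. Hence
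\begin{equation}\label{neu}
\Psi\le2\sum_{i\in I}\psi_i,\qquad\psi_i=\sum_{l\ge0}T^lP_i,\qquad\|\psi_i\|_s\lesssim\la_i^{\frac{n-2}2-\frac ns}.
\end{equation}
It follows that $\chi\le\chi_0+\sum_{i\in I}\chi_i$, where $\chi_0=\min\{\chi,C\}$ and $\chi_i=\min\{\chi,C\psi_i^{p-1}\}$. With $\la_0=1$, we have $\|\chi_i\|_n\lesssim\la_i$ and $\|\chi_i\|_{n/3}\lesssim\la_i^{-1}$ for all these indices.

Split the integral defining $\|\chi_i\|_K$ at $|x-y|=1/(R\la_i)$ and at $|x-y|=R/\la_i$. H\"older's inequality on the three regions gives $\|\chi_i\|_K\le C/R+C_R\|\chi\|_{n/2}$. Thus $\|\chi\|_K\to0$. By \eqref{G3}, $T\Phi\le o(1)\Phi$. Finally \eqref{neu} gives $|w-\Phi|\le2\sum_{l\ge1}T^l\Phi\le o(1)\Phi$.
\end{proof}

Together with \eqref{P1}, the proposition gives
\begin{equation}\label{bd}
|\pa_\nu w|\asymp\sum_{i\in I}m_id_i|x-a_i|^{-n}\qquad\text{on }\pa D .
\end{equation}

\subsection{Balancing conditions at a blow-up point}
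The presence of $\varphi$ adds to the two expressions in \eqref{vol} the terms
\[
-\int_\cA E_1\n\varphi\qquad\text{and}\qquad-\int_\cA\big(E_2+E_1\,(x-a)\cdot\n\varphi\big).
\]
Here, with $\kappa(s)=(\varphi+s)^q-\varphi^q-s^q$,
\[
E_1=(\varphi+w)^q-\varphi^q-q\varphi^{q-1}w,\qquad E_2=n\int_0^w\kappa-\tfrac{n-2}2\kappa(w)w .
\]
Both are $O(w^q+w^2)$, and $O(w^q)$ if $n\ge6$. Where $w\to\infty$, we have $E_1=(1+o(1))w^q$ and $E_2=(\frac{n-2}2\varphi+o(1))w^q$.

Put $M=\sum_{i\in I_z}m_i$ in the local setting and $M=0$ in the global one. In the local setting, Proposition \ref{pw} gives $\int_Dw^q=(1+o(1))M$. It also gives $\int_{\{w\le R\}}(w^q+w^2)=o(M)$ for each fixed $R$. Hence $E_1/M$ and $E_2/M$ converge to Dirac masses at $z$, with weights $1$ and $\frac{n-2}2\om(z)$.

Take $\cA=\Om\cap B(z,\rho_0/2)$ and put
\[
Q=\int_Dw^2,\qquad Q_z=\int_\cA w^2,\qquad B_z=\frac12\int_{\pa\cA\cap\pa\Om}|\pa_\nu w|^2 .
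\]
Terms containing $B_z$ are absent if $z\in\Om$. By Proposition \ref{pw}, $Q\lesssim\sum_I\La_i$, and $Q=(1+o(1))\sum_I\La_i$ if $n\ge5$. Also $m_i^2=o(Q)$ for $i\in I$, because $\la_id_i\to\infty$. At a fixed distance from $\mathcal S$, $w^2+|\n w|^2\lesssim\max_Im_i^2=o(Q)$. So the identities $\cT(\cA)=0$ and $\cD(\cA,z)=0$ read
\begin{align}
\tfrac12Q_z\n V(z)-M\n\om(z)+B_z\nu(z)&=o(Q+M+B_z),\label{b1}\\
V(z)Q_z-\tfrac{n-2}2\om(z)M-(c_1k_z+o(1))\e&=o(Q+M+B_z).\label{b2}
\end{align}
In particular $B_z\lesssim Q+M$.

\begin{proof}[Proof of (a)]
Let $n\le5$ and $\om\ne0$, and use the local setting. Then $Q=o(M)$. If $z\in\Om$, then $\om(z)>0$, which contradicts \eqref{b2}. If $z\in\pa\Om$, then $\pa_\nu\om(z)<0$ by Hopf's lemma, which contradicts the normal component of \eqref{b1}.
\end{proof}

\begin{proof}[Proof of (b)]
Use the global setting if $n\le5$, and the local one if $n\ge6$. In the latter, $M=o(Q)$ if $n\ge7$. If $n=6$, then $m(\la)=\La(\la)$ and $M=(1+o(1))Q$. So in all cases
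\begin{equation}\label{b3}
\tfrac12Q_z\n W(z)+B_z\nu(z)=o(Q),\qquad W(z)Q_z=(c_1k_z+o(1))\e+o(Q).
\end{equation}

We claim that $Q_z\asymp Q$. This is clear in the local setting. In the global one, it holds for at least one $z\in\mathcal S$. That point is in $\cK(V)$ by \eqref{b3}, so $V(z)\ne0$ and $\e\asymp Q$. The second relation in \eqref{b3} then gives the claim at every blow-up point. The first relation now shows that $z\in\cK(W)$.

Next apply Proposition \ref{high} with $\mathcal O=\Om\cap B(z,\rho_0)$. By \eqref{epslog}, $\hat u/u\to1$. We have $\liminf u_2(a)\ge\om(z)$. Indeed, if $\om(z)>0$, then $r\to0$, and we apply Fatou's lemma to the Green integral defining $u_2(a)$. Hence $c_1\e\le(W(z)+o(1))\La(\la(a))$ in every dimension, and $W(z)\ge0$. Since $u(a)\ge w(a_i)$, Proposition \ref{pw} gives $\la(a)\ge(1+o(1))\la_i$. Therefore
\begin{equation}\label{each}
c_1\e\le(W(z)+o(1))\La_i\qquad\text{for all }i\in I_z .
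\end{equation}
This finishes the proof if $W(z)=0$.

Let $W(z)>0$. By \eqref{b3} and \eqref{each}, $B_z\lesssim Q\asymp\e\lesssim\La_i$. If $z\in\pa\Om$, \eqref{bd} gives $B_z\gtrsim m_i^2d_i^{1-n}$. So in all cases $d_i^{n-1}\gtrsim\tau(\la_i)$. By \eqref{P2}, it follows that $\int_\cA P_i^2\ge(1+o(1))\La_i$, also when $n=4$. Then \eqref{b3} yields
\begin{equation}\label{sum}
(1+o(1))\,c_1k_z\e=W(z)\int_\cA\Phi^2\ge(1+o(1))\sum_{i\in I_z}W(z)\La_i .
\end{equation}
By \eqref{each}, each of the $k_z$ terms on the right is at least $(1+o(1))c_1\e$. So each of them equals $(1+o(1))c_1\e$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We use the global setting if $\om=0$, and the local one otherwise. Write $m,\La,\tau$ for the values at the rate $\la$ of the statement. Note that $\tau\lesssim e_\e\lesssim\tau^{1/(n-1)}$. For $j\in I_z$, let $r_j$ be the least of $d_j$, $\rho_0$ and the numbers $|a_i-a_j|$, $i\in I\setminus\{j\}$. Then
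\begin{equation}\label{hyp}
\la_i\asymp\la\ \ (i\in I),\qquad\la_j/\la\to1,\quad\la r_j\to\infty\ \ (j\in I_z),\qquad r_j=\la^{-o(1)}\ \text{ if }n=4 .
\end{equation}
The first three facts follow from Theorem \ref{t1} and \eqref{dec}. For the last one, let $n=4$. We know that $d_j\gtrsim(\ln\la)^{-1/3}$, and asymptotic equality in \eqref{sum} forces $\int_\cA P_iP_j=o(\La)$ for $i\ne j$. By \eqref{P1}, this excludes $|a_i-a_j|\le\la^{-c}$ for any fixed $c>0$.

Put $W_\e=V-2\varphi$ if $n=6$, and $W_\e=V$ otherwise. Then $W_\e\to W$ in $C^2(\ov D)$. Let $z_\e$ be the critical point near $z$ of $W_\e$, or of $W_\e|_{\pa\Om}$ if $z\in\pa\Om$.

\subsection{Balancing conditions for the concentration points}
For $j\in I_z$, let $\cT_j=\cT(B(a_j,r_j/4))$ and
\[
\mathcal N_j=\sum_{i\in I_z\setminus\{j\}}\n\Gamma(a_j-a_i)-\sum_{i\in I_z}\n\Gamma(a_j-a_i^*),\qquad a_i^*=2\bar a_i-a_i .
\]
The second sum is omitted if $z\in\Om$. For a solution, $\cT_j=0$. In view of Section 6, we stress that the next proposition uses only \eqref{hyp}, the estimate $w=(1+o(1))\Phi$, and the equation outside the balls $B(a_i,1/\la_i)$.

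\begin{pro}\label{force}
For $j\in I_z$,
\begin{equation}\label{f1}
\frac2\La\cT_j=(1+o(1))\n W_\e(a_j)-2\tau\big(\mathcal N_j+o(r_j^{1-n})\big)+O(e_\e).
\end{equation}
Assume in addition that $z\in\pa\Om$, and that $d_i/t\to1$ and $|a_i-a_l|/t\to\infty$ for all $i$ and all $l\ne i$ in $I_z$. Let $\Pi_j$ be the projection onto $T_{\bar a_j}\pa\Om$. Let $\rho_j$ be the least of $\rho_0$ and the numbers $|\bar a_i-\bar a_j|$, $i\in I_z\setminus\{j\}$. Then, with $\phi=|\cdot|^{-n}$,
\begin{equation}\label{f2}
\frac2\La\Pi_j\cT_j=(1+o(1))\Pi_j\n W_\e(\bar a_j)-\eta^{n+2}\Big(\sum_{i\in I_z\setminus\{j\}}\Pi_j\n\phi(\bar a_j-\bar a_i)+o(\rho_j^{-n-1})\Big)+O(t).
\end{equation}
\end{pro}

\begin{proof}
For \eqref{f1} take $\cA=B(a_j,r_j/4)$. For \eqref{f2} take $\cA=\Om\cap B(\bar a_j,\rho_j/4)$. In both cases $\cT(\cA)=\cT_j$.

\emph{The volume term.} On $\cA$ we have $w\lesssim\delta_j$, and $w=(1+o(1))\delta_j$ where $|x-a_j|=o(r_j)$. By \eqref{hyp},
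\[
\int_\cA w^2=(1+o(1))\La,\qquad\int_\cA|x-a_j|\,w^2=O(\La e_\e).
\]
In the local setting with $n\ge7$, $\int_\cA E_1\lesssim m=O(\La e_\e)$. In the local setting with $n=6$,
\[
E_1=q(q-1)w^2\int_0^1(1-s)(\varphi+sw)^{-\e}\,ds .
\]
This equals $w^2(1+O(\e|\ln\e|))$ where $w\ge\e$, and both $E_1$ and $w^2$ are $O(\e^2)$ elsewhere. So in every case the volume term of \eqref{PT} is $\frac\La2\big((1+o(1))\n W_\e(a_j)+O(e_\e)\big)$.

\emph{The boundary term for \eqref{f1}.} If $r_j\not\to0$, this term and $m^2\mathcal N_j$ are $O(m^2)=O(\La e_\e)$. Let $r_j\to0$. By \eqref{P2} and \eqref{G2}, $w(a_j+r_j\,\cdot)/(mr_j^{2-n})$ converges in $C^1$ near $\pa B_{1/4}$ to $\Gamma+h_0$, where $h_0$ is harmonic in $B_{1/2}$ and $\n h_0(0)=\lim r_j^{n-1}\mathcal N_j$. Now \eqref{flux} gives \eqref{f1}.

\emph{The boundary term for \eqref{f2}.} On $\pa\cA\cap\pa\Om$ we have $|\Pi_j\nu|\lesssim|x-a_j|$. By \eqref{bd}, $|\pa_\nu w|\lesssim m(1+t|x-a_j|^{-n})$ there. This part of $\pa\cA$ therefore contributes $O(m^2t^{2-n})=O(\La t)$.

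On the spherical part, \eqref{P1} and elliptic estimates give $|\n w|\lesssim m(1+t\rho_j^{-n})$. If $\rho_j^n\gtrsim t$, this part contributes $O(m^2)=O(\La t)$. In that case also $\eta^{n+2}\rho_j^{-n-1}=O(t)$.

Let $\rho_j^n=o(t)$, and take coordinates in which $-\nu(\bar a_j)=\bfe$. By \eqref{P2} and \eqref{G2}, $w(\bar a_j+\rho_j\,\cdot)/(mt\rho_j^{1-n})$ converges in $C^1$ on the hemisphere, up to its boundary, to $\Theta+h_0$. Here
\[
\Theta(y)=\frac{2y_n}{\Sp\,|y|^n},\qquad h_0=\sum_i\Theta(\cdot-y_i),
\]
and the $y_i$ are the finite limits of $(\bar a_i-\bar a_j)/\rho_j$, $i\ne j$. The function $\Theta+h_0$ is odd in $y_n$, and $\Theta=-2\pa_n\Gamma$. So the tangential components of the boundary integral over the hemisphere are half of those over the sphere. They equal
\[
\tfrac12\langle\Delta\Theta,\n'h_0\rangle=-\n'\pa_nh_0(0)=-\frac2{\Sp}\sum_i\n'\phi(-y_i),
\]
where $\n'$ is the tangential gradient. Scaling back multiplies this by $m^2t^2\rho_j^{-n-1}$. Since $e_\e\lesssim t$ and $\n W_\e(a_j)=\n W_\e(\bar a_j)+O(t)$, we obtain \eqref{f2}.
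\end{proof}

\subsection{The distance to the boundary}

\begin{lem}\label{layer}
If $z\in\pa\Om$, then $d_j/t\to1$ for all $j\in I_z$, and $|a_i-a_j|/t\to\infty$ for $i\ne j$.
\end{lem}

\begin{proof}
Since $\n W(z)\ne0$, \eqref{f1} gives $r_j\lesssim t$ for all $j\in I_z$. Let $s=\min_{I_z}r_i$, and take any $j$ with $r_j\asymp s$. Let $J$ be the set of indices $i$ with $|a_i-a_j|\lesssim s$. After a dilation by $1/s$, the points $a_i$, $i\in J$, converge to distinct points $y_i$. Take $\bfe=-\nu(z)$ and multiply \eqref{f1} by $s^{n-1}/(2\tau)$. With $\theta=\lim\beta s^{n-1}/(2\tau)$, we get
\begin{equation}\label{eqm}
\theta\bfe=\sum_{l\in J\setminus\{i\}}\n\Gamma(y_i-y_l)-\sum_{l\in J}\n\Gamma(y_i-y_l^*)\qquad(i\in J).
\end{equation}

If $d_j/s\to\infty$, the second sum is absent and $\#J\ge2$. Multiply \eqref{eqm} by $y_i-\bar y$, where $\bar y$ is the barycentre, and sum over $i$. This gives $0=-(n-2)\sum_{i<l}\Gamma(y_i-y_l)$, which is absurd. So we may take $y_i=(y_i',\ell_i)\in\R^n_+$ and $y_i^*=(y_i',-\ell_i)$.

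Multiplying \eqref{eqm} by $(y_i',0)$ and summing, we find
\[
\sum_{i<l}|y_i'-y_l'|^2\big(|y_i-y_l|^{-n}-|y_i-y_l^*|^{-n}\big)=0 .
\]
Hence all the $y_i'$ coincide. The normal component of \eqref{eqm} becomes
\[
\Sp\,\theta=(2\ell_i)^{1-n}+\sum_{l\ne i}\Big(\frac{\operatorname{sgn}(\ell_l-\ell_i)}{|\ell_l-\ell_i|^{n-1}}+\frac1{(\ell_l+\ell_i)^{n-1}}\Big).
\]
If $\#J\ge2$, the sum is positive for the smallest $\ell_i$ and negative for the largest. Then $(2\min\ell_i)^{1-n}<\Sp\,\theta<(2\max\ell_i)^{1-n}$, a contradiction. Thus $J=\{j\}$, and the equation says that $d_j/t\to1$. In particular $s\asymp t$, so the argument applies to every $j\in I_z$.
\end{proof}

\subsection{End of the proof}
If $k=1$, the non-degeneracy of $z$ together with \eqref{f1} or \eqref{f2} gives the stated bounds.

Let $k\ge2$ and $\phi=|\cdot|^{-\gamma}$. If $z\in\Om$, put $b_j=(a_j-z_\e)/\eta$. If $z\in\pa\Om$, let $b_j$ be the projection of $(\bar a_j-z_\e)/\eta$ onto $T_z\pa\Om$. Put $s=\min_{i\ne j}|b_i-b_j|$. We have $e_\e=o(\eta)$ in the first case and $t=o(\eta)$ in the second. So \eqref{f1}, respectively \eqref{f2} and Lemma \ref{layer}, give
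\begin{equation}\label{red}
Ab_j+o(|b_j|)=\sum_{i\ne j}\n\phi(b_j-b_i)+o(s^{-\gamma-1})+o(1).
\end{equation}
In particular $\max|b_j|\lesssim1+s^{-\gamma-1}$.

Suppose that $s\to0$. Let $J$ be the set of indices at distance $O(s)$ from a closest pair, and let $\bar b$ be the barycentre of these points. Multiply \eqref{red} by $b_j-\bar b$ and sum over $J$. The left side is $O(s^2)+o(s^{-\gamma})$. The right side is
\[
-\gamma\sum_{i<j\text{ in }J}\phi(b_i-b_j)+o(s^{-\gamma})\le-(\gamma+o(1))s^{-\gamma}.
\]
This is a contradiction. Hence $s\gtrsim1$ and the $b_j$ are bounded. The limit of \eqref{red} is $\n\cF_{z,k}=0$, which proves (a) and (b).

Write $b_j=b_j^++b_j^-$ along the positive and negative eigenspaces $\mathbb E^\pm$ of $A$. Then
\begin{equation}\label{plus}
\sum_jb_j^+\cdot\n_{b_j}\cF_{z,k}=2\sum_jA(b_j^+,b_j^+)+\gamma\sum_{i\ne j}\frac{|b_i^+-b_j^+|^2}{|b_i-b_j|^{\gamma+2}} .
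\end{equation}
This is positive unless $b^+=0$, which proves (c). \qed

\section{Proofs of Theorems \ref{t3} and \ref{t5}}

In this section $V>0$, $G$ is the Green function of $L=-\Delta+V$ on $\Om$, and $H=\frac{s^{q+1}}{q+1}-\frac12Vs^2$.

\subsection{Finite-dimensional reduction}
Let $\psi_0=Y_0U$ and $\psi_l=\pa_lU$ for $1\le l\le n$. These functions span the solutions of $-\Delta\psi=pU^{p-1}\psi$ with $|\psi|\lesssim U$; see \cite{Rey}. Let $Z_l$ be $\psi_l$ multiplied by a fixed nonzero radial cut-off function, nonnegative and supported in $B_1$. The matrix $(\int Z_l\psi_{l'})$ is diagonal and invertible.

Given $(a_j,\la_j)_{j\le N}$, put $Z_{jl}=\la_j^{(n+2)/2}Z_l(\la_j(\cdot-a_j))$, $\Phi=\sum_jP_{a_j,\la_j}$ and $\|v\|_*=\sup_\Om|v|/\Phi$. We look for $u$, vanishing on $\pa\Om$, and numbers $c_{jl}$ such that
\begin{equation}\label{proj}
Lu=u^q+\sum_{j,l}c_{jl}Z_{jl},\qquad\int_\Om Z_{jl}\,u=\int_{\R^n}Z_lU\quad\text{for all }j,l .
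\end{equation}

\begin{lem}\label{LS}
Consider a sequence of configurations, with $N$ possibly unbounded, such that $\la_j\asymp\la$ uniformly, $\la\min_jd(a_j)\to\infty$ and $\e\ln\la\to0$. Put $\Om_R=\bigcup_jB(a_j,R/\la)$ and assume that
\begin{equation}\label{C}
\max_j\sum_{i\ne j}(\la|a_i-a_j|)^{2-n}\to0,\qquad\lim_{R\to\infty}\limsup\|\Phi^{p-1}\one_{\Om\setminus\Om_R}\|_K=0 .
\end{equation}
Then \eqref{proj} has a solution with $\|u-\Phi\|_*+\max|c_{jl}|\to0$. It is the only one for which this quantity is below a small fixed constant. It depends in a $C^1$ way on $(a_j,\la_j)_j$ and $\e$.
\end{lem}

\begin{proof}
Fix $R$. By the first condition in \eqref{C}, $\Phi=(1+o(1))\delta_{a_j,\la_j}$ on $B(a_j,R/\la)$, and $\|\la^2\one_{\Om_R}\|_K\le C_R$. Everywhere we have $L\Phi\lesssim\Phi^p$ and $\Phi^{q-1}\le2\Phi^{p-1}+o(1)$. With the second condition, we get $\|\Phi^{q-1}\|_K\lesssim1$ and $\|(\Phi^q-L\Phi)/\Phi\|_K\to0$.

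Consider, in the norm $\|v\|_*+\max|c_{jl}|$, the map
\[
\mathcal M(u,c)=\Big(u-G\big(u^q+\textstyle\sum c_{jl}Z_{jl}\big),\ \big(\int Z_{jl}u-\int Z_lU\big)_{j,l}\Big).
\]
By \eqref{G3}, $\mathcal M(\Phi,0)\to0$, and $\mathcal M'$ is uniformly Lipschitz on $\{\|u-\Phi\|_*\le\frac12\}$. The operator $\mathcal M'(\Phi,0)$ is the identity plus a compact operator. By the contraction principle, it suffices to bound it uniformly from below.

Suppose that $(v,c)$ has norm one and that $\mathcal M'(\Phi,0)(v,c)\to0$. Rescale around $a_j$, for any sequence of indices $j$. Then $v$ converges locally uniformly to some $\psi$ with
\[
|\psi|\le U,\qquad-\Delta\psi-pU^{p-1}\psi=\sum_l\bar c_lZ_l,\qquad\int Z_l\psi=0,
\]
where $\bar c_l=\lim c_{jl}$. Testing with the $\psi_l$ gives $\bar c=0$, and then $\psi=0$. Thus $\max|c_{jl}|\to0$, and $v/\Phi\to0$ uniformly on $\Om_R$ for each $R$. By \eqref{G3}, $\|v\|_*\le o(1)+C\|\Phi^{p-1}\one_{\Om\setminus\Om_R}\|_K$. For large $R$ this is a contradiction.

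For a fixed configuration $\Phi\asymp d$, so the function space does not depend on the parameters. The last assertion follows from uniqueness and the implicit function theorem.
\end{proof}

In particular $u>0$. Let $\cT_j$ and $\cD_j$ be $\cT(\cA)$ and $\cD(\cA,a_j)$ for $w=u$, where $\cA$ contains $B(a_j,1/\la_j)$ and meets no other such ball. By \eqref{proj},
\[
\cT_j=-\sum_lc_{jl}\int Z_{jl}\n u,\qquad\cD_j=-\sum_lc_{jl}\int Z_{jl}Y_{a_j}u .
\]
After rescaling around $a_j$, $u$ converges to $U$ in $C^1_{loc}$. Hence
\begin{equation}\label{crit}
\text{if $\cT_j=0$ and $\cD_j=0$ for all $j$, then $c=0$ and $u$ solves }(\mathcal P_{\e,V}).
\end{equation}

Differentiating the constraints in \eqref{proj} and integrating by parts, we get
\[
\int Z_{jl}\,\pa_{a_j}u=-\int Z_{jl}\n u,\qquad\int Z_{jl}\,\la_j\pa_{\la_j}u=\int Z_{jl}Y_{a_j}u .
\]
The corresponding integrals against $Z_{il}$, $i\ne j$, vanish. So the reduced energy $\mathcal J=I_{\e,V}(u)$ satisfies the exact identities
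\begin{equation}\label{grad}
\pa_{a_j}\mathcal J=\cT_j,\qquad\la_j\pa_{\la_j}\mathcal J=-\cD_j .
\end{equation}

\subsection{Proof of Theorem \ref{t3}}
Theorem \ref{t2}(c) shows that (i) implies (ii). Assume (ii). For each of the given points $z$, with multiplicity $k$, let $\la,\eta,t$ be as in Theorem \ref{t2} with $W=V$, and write $\cF=\cF_{z,k}$.

Parametrize the bubbles at $z$ as follows. Put $\la_j=\theta_j\la$. If $z\in\Om$, put $a_j=z+\eta b_j$. If $z\in\pa\Om$, put $a_j=\bar a_j-\ell_jt\,\nu(\bar a_j)$, where $\bar a_j\in\pa\Om$ is the point near $z$ such that $\bar a_j-z$ projects onto $\eta b_j\in T_z\pa\Om$. Here $\theta_j,\ell_j\in[\frac12,2]$, and $b$ ranges in a compact set of configurations of distinct points. Lemma \ref{LS} applies uniformly, since $N$ is fixed and $\Phi^{p-1}\lesssim\sum_j\delta_{a_j,\la_j}^{p-1}$.

We have $r_j\gtrsim\tau^{1/(n-1)}$. So the boundary term of \eqref{PD} on $B(a_j,r_j/4)$ is $O(m^2r_j^{2-n})=o(\e)$. By \eqref{grad} and \eqref{vol},
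\begin{equation}\label{J1}
\theta_j\pa_{\theta_j}\mathcal J=c_1\e\,(1-\theta_j^{-2}+o(1)).
\end{equation}
If all $\theta_i\to1$, then \eqref{f1} gives
\begin{equation}\label{J2}
\pa_{\ell_j}\mathcal J=\tfrac12\beta t\La\,(1-\ell_j^{1-n}+o(1)).
\end{equation}
If also all $\ell_i\to1$, then \eqref{f1} or \eqref{f2} gives
\begin{equation}\label{J3}
\n_{b_j}\mathcal J=\tfrac14\La\eta^2\,(\n_{b_j}\cF+o(1)).
\end{equation}
In the boundary case we used that a variation of $b_j$ moves $a_j$ parallel to $T_{\bar a_j}\pa\Om$.

If $\mathbb E^-=\{0\}$, then $k=1$ and we put $\mathcal C_z=\{0\}$. Otherwise, the restriction of $\cF$ to $(\mathbb E^-)^k$ tends to $-\infty$ at collisions and at infinity. We then let $\mathcal C_z$ be a nonempty superlevel set of this restriction at a regular value. It is compact. Let $\mathcal C=\prod_z\mathcal C_z$, and let $\mathcal X$ be the convex body defined by
\[
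|\theta_j-1|\le\zeta_1,\qquad|\ell_j-1|\le\zeta_2,\qquad|b^+|\le\zeta_3\ \text{ for each }z .
\]
Choose $\zeta_3$ small, then $\zeta_2$, then $\zeta_1$, and then $\e$. By \eqref{J1}--\eqref{J3} and \eqref{plus}, $\n\mathcal J$ points strictly outward on each face of $\pa\mathcal X\times\mathcal C$, and strictly inward on each face of $\mathcal X\times\pa\mathcal C$.

Suppose that $\mathcal J$ has no critical point in $\mathcal X\times\mathcal C$. Approximate $\n\mathcal J$ by a smooth field with the same boundary behaviour, along which $\mathcal J$ increases at a rate bounded below. Every orbit then leaves through $\pa\mathcal X\times\mathcal C$, at a time that depends continuously on its starting point. Fix $b^-\in\mathcal C$, and send $x\in\mathcal X$ to the $\mathcal X$-component of the exit point of $(x,b^-)$. This is a retraction of $\mathcal X$ onto $\pa\mathcal X$, which contradicts Brouwer's theorem.

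So $\mathcal J$ has a critical point. By \eqref{grad} and \eqref{crit} it gives a solution $u=(1+o(1))\Phi$. This solution has the form \eqref{dec} with $\om=0$, because $L(u-\Phi)\to0$ in $L^{2n/(n+2)}$. \qed

\subsection{Proof of Theorem \ref{t5}}
Put $a_j=\rho(\cos\frac{2\pi j}N,\sin\frac{2\pi j}N,0)$, $\la_j=\la$ and $r=|a_1-a_2|\asymp1/N$. Determine $(\e,\la)$ from
\[
X=\frac{c_1\e}{\La(\la)},\qquad Y=\frac{\tau(\la)\,r^{2-n}}{\Sp}\sum_{i\ge1}i^{2-n},
\]
where $(X,Y)$ ranges in a closed disc in $(0,\infty)^2$ centred at $(V(\rho)+\frac12\rho V'(\rho),-\frac12\rho V'(\rho))$. Then $m^2N^{n-2}\asymp\La\asymp\e$, and $N/\la=O(\la^{-c})$ for some $c>0$. All estimates below are uniform on the disc.

We check \eqref{C}. The first sum is $O((N/\la)^{n-2})$. Let $\varrho(x)=\min_j|x-a_j|$ and $\Om'=\Om\cap\{\varrho\ge r/2\}$. Summing the tails of the bubbles gives
\begin{equation}\label{ring}
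\Phi\lesssim\delta_{a_j,\la}\ \text{ on }B(a_j,r/2),\qquad\Phi\lesssim mN\varrho^{3-n}\lesssim m(N/\varrho)^{\frac{n-2}2}\ \text{ on }\Om'.
\end{equation}
On $B(a_j,r/2)\setminus B(a_j,R/\la)$, the function $\delta_{a_j,\la}^{p-1}$ has norm $\|\cdot\|_K=O(R^{-2})$ and integral $O(\la^{-2}N^{4-n}\ln\la)$. For a given $x$, use the first bound for the boundedly many balls within distance $r$ of $x$, and the second for the others. The total is $O(R^{-2}+(N/\la)^2\ln\la)$.

On $\Om'$, $\varrho$ is at least the distance to the circle, which has codimension $n-1\ge3$. Hence
\[
\|\varrho^{-2}\one_{\Om'}\|_K\lesssim\ln N,\qquad\int_{\Om'}\varrho^{2-n}\lesssim1,\qquad\int_{\Om'}\varrho^{-n}\lesssim N .
\]
By \eqref{ring}, $\|\Phi^{p-1}\one_{\Om'}\|_K\lesssim(N/\la)^2\ln N\to0$. Thus \eqref{C} holds.

Let $u$ be given by Lemma \ref{LS}. By uniqueness, it is invariant under all orthogonal maps that preserve the polygon. So $\cT_j$ is parallel to $a_j$, and
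\begin{equation}\label{sym}
\cD(\Om,0)=N(\cD_1+a_1\cdot\cT_1).
\end{equation}

The function $u(a_1+r\,\cdot)/(mr^{2-n})$ converges to $\sum_{i\in\mathbb Z}\Gamma(\cdot-i\xi)$ for a unit vector $\xi$. So \eqref{PD} on $B(a_1,r/4)$ and \eqref{flux} give
\[
\cD_1/\La=V(\rho)-X-Y+o(1).
\]
By \eqref{ring}, $\int_{\Om'}u^2=O(\La)$ and $\int_{\Om'}u^{q+1}=o(N)$. On $\pa\Om$, $|\n u|^2\lesssim N^2m^2=o(N\La)$. So \eqref{PD} on $\Om$ gives
\[
\cD(\Om,0)/(N\La)=V(\rho)+\tfrac12\rho V'(\rho)-X+o(1).
\]
These two continuous functions of $(X,Y)$ converge uniformly to an invertible affine map that vanishes at the centre of the disc. By Brouwer's theorem they have a common zero for large $N$, and this zero tends to the centre. There, \eqref{sym} and the symmetry give $\cD_j=0$ and $\cT_j=0$ for all $j$. We conclude by \eqref{crit}. \qed

\end{document}
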